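# Generalised bicovariant calculi: a finite classification for cyclic Sylow subgroups, and every projective variety otherwise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid and Tao showed that generalised bicovariant differential calculi on a finite group $G$ correspond to Hopf digraph-quiver triples. We study the resulting isomorphism problem. If the Sylow subgroups at the characteristic $p$ are cyclic, we list all calculi by discrete invariants. If they are not cyclic and $p$ is odd, every projective variety occurs in the moduli of calculi on $G$, with the quiver, the digraph and the Hopf bimodule constant along the family. For arbitrary finite-dimensional Hopf algebras we determine when the generalised theory reduces to that of Woronowicz, and when minimal calculi have bounded dimension. In characteristic zero, both conditions are equivalent to semisimplicity.

## 1. Introduction

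### Setting

Let $A$ be a finite-dimensional Hopf algebra over a field $k$. All modules are finite-dimensional.

A *calculus* is a Hopf bimodule $\Omega$ with a derivation $d:A\to\Omega$ that is a bicomodule map. Morphisms are Hopf bimodule maps commuting with $d$. The *standard part* is $A\,dA$, and the calculus is *standard* if $A\,dA=\Omega$.

We call a calculus *minimal* if no proper direct summand of the Hopf bimodule contains $dA$. Every calculus is uniquely, up to isomorphism, the sum of a minimal calculus and a Hopf bimodule with zero differential (Proposition 2.1). So the minimal calculi are the objects to classify.

### Previously known results

Write $X=\ker\epsilon$, and let $D$ be the Drinfeld double of $A$. We identify $D$-modules with crossed (Yetter–Drinfeld) modules. The space $X$ is one, under right multiplication and the coaction $a\mapsto a_{(2)}\otimes S(a_{(1)})a_{(3)}$.

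Woronowicz [W] identified standard calculi with quotients of $X$. On the function algebra $k(G)$ these correspond to unions of nontrivial conjugacy classes; see [M]. The recent classification of codifferential calculi by Yetter–Drinfeld submodules [BM] is dual to this standard case.

Without surjectivity, the best results I know are those of Majid and Tao.

* By [MT1, Theorem 2.5], calculi are equivalent to pairs $(\Lambda,\omega)$, where $\omega:X\to\Lambda$ is a map of $D$-modules and $\Omega=A\otimes\Lambda$. The standard part corresponds to $\omega(X)$. It is the universal calculus when $\omega$ is injective.
* By [MT2, Theorem 3.3], isomorphism classes of calculi on $k(G)$ correspond to isomorphism classes of Hopf digraph-quiver triples. Theorem 3.9 there treats inner calculi on $kG$.

These results translate the isomorphism problem, but do not determine the isomorphism classes.

Let $\mathcal C$ be a set of representatives of the conjugacy classes of $G$, and let $Z_c$ be the centraliser of $c$. For both $k(G)$ and $kG$,
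$$\operatorname{mod}D\simeq\prod_{c\in\mathcal C}\operatorname{mod}kZ_c. \tag{1}$$
For $k(G)$, the module $X$ has component $0$ at $e$ and the trivial module $k$ at each $c\ne e$. Thus a calculus is a family $(V_c,v_c)$, with $V_c$ a $kZ_c$-module, $v_c\in V_c^{Z_c}$ and $v_e=0$ [MT2, Lemma 3.1]. For $kG$, the module $X$ is the augmentation ideal, placed at $e$ [MT2, Lemma 3.7].

### New results

Let $p=\operatorname{char}k$. If $p=0$, "Sylow $p$-subgroup" means the trivial subgroup.

Suppose the Sylow $p$-subgroups of $G$ are cyclic. Choose a generator $x_c$ of a Sylow $p$-subgroup $P_c$ of $Z_c$, and put $q_c=|P_c|$. Define the *height* of a calculus on $k(G)$ at $c\neq e$ by $h_c=0$ if $v_c=0$, and otherwise by
$$h_c=\max\{i\ge1: v_c\in(x_c-1)^{i-1}V_c\}\in\{1,\dots,q_c\}.$$

**Theorem 1.** *Let $k$ be any field, and let $G$ have cyclic Sylow $p$-subgroups.*

*(a) Two calculi on $k(G)$ are isomorphic if and only if they have isomorphic Hopf bimodules and equal heights.*

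*(b) Each $h\in\prod_{c\ne e}\{0,\dots,q_c\}$ is the height of exactly one minimal calculus. Its component is zero at $e$ and wherever $h_c=0$. Otherwise it is the unique indecomposable summand of*
$$\operatorname{Ind}_{P_c}^{Z_c}\big(kP_c/(x_c-1)^{h_c}\big)$$
*having a nonzero invariant vector, and $v_c$ is such a vector.*

*(c) Isomorphism classes of calculi correspond bijectively to pairs $(h,m)$, where $m$ assigns a multiplicity in $\mathbb N_0$ to each of the finitely many indecomposable $kZ_c$-modules, $c\in\mathcal C$. There are exactly*
$$\prod_{c\in\mathcal C\setminus\{e\}}(1+q_c)$$
*minimal calculi, of which $2^{|\mathcal C|-1}$ are standard.*

For example, the cyclic group $C_p$ has $(p+1)^{p-1}$ minimal calculi. When $|G|$ is invertible in $k$, Theorem 1 follows at once from [MT2] and Maschke's theorem. Its content is the modular case.

Now let $k$ be algebraically closed; all varieties are reduced. The isomorphism classes of calculi with a given $\Lambda$ are the $\operatorname{Aut}\Lambda$-orbits in $\operatorname{Hom}_D(X,\Lambda)$. The orbits of dimension $r$ are the points of a quasi-projective geometric quotient $\mathcal M_r(\Lambda)$, constructed in Section 2.

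**Theorem 2.** *Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be any finite group, and let $A=k(G)$ or $A=kG$.*

*(a) Minimal calculi have bounded dimension if and only if the Sylow $p$-subgroups of $G$ are cyclic.*

*(b) Suppose they are not cyclic and $p$ is odd. Then every projective variety is isomorphic to an open and closed subvariety of some $\mathcal M_r(\Lambda)$. This can be arranged so that every calculus in the family has the universal calculus as its standard part.*

Thus in characteristic different from $2$, the standing assumption of [MT2], there is a dichotomy for $k(G)$: either there is a finite list of minimal calculi, or the moduli contain every projective variety. I make no claim about (b) for $p=2$.

**Theorem 3.** *Let $A$ be any finite-dimensional Hopf algebra over any field.*

*(a) Every minimal calculus is standard if and only if $A$ is semisimple and cosemisimple.*

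*(b) Minimal calculi have bounded dimension if and only if every block of $D$ in which $X$ has a nonzero component has finite representation type.*

*(c) If $A$ is neither semisimple nor cosemisimple, there are minimal calculi of arbitrarily large dimension.*

In characteristic zero, semisimplicity and cosemisimplicity are equivalent [LR]. Over any field, $D$ is semisimple exactly when $A$ has both properties [Ra]. Theorem 3 therefore gives the following.

**Corollary 4.** *In characteristic zero the following are equivalent:*

1. *$A$ is semisimple.*
2. *Every calculus is a standard calculus plus a summand with zero differential.*
3. *Minimal calculi have bounded dimension.*
4. *The Drinfeld double of $A$ has finite representation type.*

Infinite representation type of the double was known for particular families, for example [EGST, RD]. I do not know an earlier proof of the general implication $4\Rightarrow1$.

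Linear duality exchanges calculi on $A$ with bicovariant codifferential calculi on $A^*$. So these results also apply, for finite $G$, to the objects of [MT2, Theorems 3.6 and 3.13].

## 2. Minimal calculi and moduli

We use basic Auslander–Reiten theory [ARS], including the *Harada–Sai lemma*: a composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero.

Over a finite-dimensional Hopf algebra, projective and injective modules coincide. They are closed under duals and under tensoring with any module. The stable category, in which maps factoring through projectives are set to zero, is triangulated. We write $\underline{\operatorname{Hom}}$ for its morphisms and $[1]$ for its shift.

The methods of this section come from Auslander's theory of minimal morphisms; see [ARS, Ri1]. Call two calculi *equivalent* if there are morphisms between them in both directions.

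**Proposition 2.1.** *Every calculus is the sum of a minimal calculus and a summand with zero differential, both unique up to isomorphism. Two calculi have isomorphic minimal parts if and only if they are equivalent. They are isomorphic if and only if they are equivalent and their underlying $D$-modules are isomorphic.*

*Proof.* A summand of $\Lambda$ of least dimension containing $\omega(X)$ gives a minimal calculus. Inclusion and projection show that it is equivalent to $(\Lambda,\omega)$.

Suppose $(\Lambda,\omega)$ is minimal and $f\omega=\omega$. By Fitting's lemma, $\operatorname{im}f^n$ is a summand for large $n$. It contains $\omega(X)$, so $f$ is invertible. Hence equivalent minimal calculi are isomorphic. The remaining assertions follow by Krull–Schmidt cancellation. ∎

**Lemma 2.2.** *Let $\Omega_0\to\Omega_1\to\cdots$ be morphisms of calculi, and suppose there is no morphism $\Omega_{n+1}\to\Omega_n$ for any $n$. Then the dimensions of the minimal parts tend to infinity.*

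*Proof.* The minimal parts form a chain with the same property, so they are pairwise non-isomorphic.

Triples $(V,\Lambda,V\otimes X\to\Lambda)$, with $V$ a vector space, are the modules over a finite-dimensional algebra, the one-point extension of $D$ by $X$. A minimal calculus is an indecomposable triple with $V=k$. A morphism of calculi is the identity on $V$, so no composite in the chain is zero. By Harada–Sai, only finitely many terms have dimension below any given bound. ∎

**The varieties $\mathcal M_r(\Lambda)$.** Let $k$ be algebraically closed. For a module $H$ over an algebra $\Gamma$, let $\operatorname{Gr}^\Gamma_r(H)$ be the projective variety of $r$-dimensional submodules.

Take $H=\operatorname{Hom}_D(X,\Lambda)$ and $\Gamma=\operatorname{End}_D\Lambda$. By Proposition 2.1, $\omega$ and $\omega'$ give isomorphic calculi exactly when $\Gamma\omega=\Gamma\omega'$. The orbit of $\omega$ is dense in $\Gamma\omega$, so it has dimension $\dim\Gamma\omega$.

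Let $H_r$ be the locally closed set where this dimension is $r$. The map $\omega\mapsto(\Gamma\omega,\omega)$ identifies $H_r$ with an open subset of the tautological vector bundle on $\operatorname{Gr}^\Gamma_r(H)$. Hence
$$\mathcal M_r(\Lambda):=\{U\in\operatorname{Gr}^\Gamma_r(H):U\text{ is cyclic}\}$$
is open in $\operatorname{Gr}^\Gamma_r(H)$. The map $H_r\to\mathcal M_r(\Lambda)$ is a smooth surjection with local sections, and its fibres are the orbits. It is therefore a geometric quotient.

## 3. Proof of Theorem 1

Fix $c\ne e$ and drop it from the notation. Put $t=x-1$, so $kP=k[t]/(t^q)$. For $1\le h\le q$, let $J_h=k[t]/(t^h)$ and $s_h=t^{h-1}\in J_h$.

**Equivalence is equality of heights.** A morphism $(V,v)\to(V',v')$ sends $t^iV$ into $t^iV'$, and $v=0$ forces $v'=0$. So equivalent pairs have equal heights.

Conversely, pairs of height $0$ are equivalent through the zero maps. Suppose $v$ has height $h\geq 1$, and write $v=t^{h-1}w$. Then $t^hw=0$, so $1\mapsto w$ defines a $kP$-map $J_h\to V$ taking $s_h$ to $v$.

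Since $v\notin t^hV$, the composite $J_h\to V/t^hV$ is injective. It splits, because $k[t]/(t^h)$ is self-injective. Hence there is also a $kP$-map $V\to J_h$ taking $v$ to $s_h$.

If $v'$ also has height $h$, we obtain a $kP$-map $f:V\to V'$ with $f(v)=v'$. Since $v$ and $v'$ are $Z$-invariant,
$$[Z:P]^{-1}\sum_{gP\in Z/P}gfg^{-1}$$
is a $kZ$-map taking $v$ to $v'$. By symmetry the pairs are equivalent. Proposition 2.1 now gives (a) and the uniqueness in (b).

**Every height occurs.** Let $V=\operatorname{Ind}_P^ZJ_h$ and $v=\sum_{gP}g\otimes s_h$. Projection onto $1\otimes J_h$ is $P$-linear and sends $v$ to $s_h$. So $v\notin t^hV$.

Fix $g\in Z$ and put $Q=P\cap gPg^{-1}$. The subgroups $Q$ and $g^{-1}Qg$ of the cyclic group $P$ have the same order, so they coincide. Thus $g^{-1}yg=y^a$ for all $y\in Q$, for some $a$ prime to $p$; take $a=1$ if $Q=1$.

The automorphism $x\mapsto x^a$ of $kP$ sends $t$ to $at$ modulo $t^2$. It therefore induces an algebra automorphism $\alpha$ of $J_h$ with $\alpha(s_h)=a^{h-1}s_h$. The map
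$$f_g:J_h\to V,\qquad f_g(m)=a^{1-h}\,g\otimes\alpha(m),$$
is $Q$-linear and sends $s_h$ to $g\otimes s_h$. Its relative trace $\sum_{zQ\in P/Q}zf_gz^{-1}$ is $P$-linear, and sends $s_h$ to the part of $v$ supported on $PgP$.

Summing over double cosets gives a $kP$-map $J_h\to V$ with $s_h\mapsto v$. Hence $v\in t^{h-1}V$, and $v$ has height $h$.

The space $V^Z\cong J_h^P$ is one-dimensional. In a decomposition of $V$ into indecomposables, exactly one summand therefore has nonzero invariants. It contains $v$ and is the minimal part. This proves (b).

Each $Z_c$ has cyclic Sylow $p$-subgroups, and so has finitely many indecomposable modules [H]. Part (c) follows from (b), Proposition 2.1 and (1). The standard calculi are the minimal ones with all $h_c\le1$. ∎

## 4. Proof of Theorem 2(b)

Ringel [Ri2] realised every projective variety as a variety of submodules of a Hom space over any controlled wild algebra. In his theorem both arguments of Hom may be chosen. Here one argument is the prescribed module $X$, and we do not assume controlled wildness.

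Step 1 uses a version of Reineke's construction [Re], and Step 4 adapts an idea from [Ri2]. Steps 2 and 3 are what make the argument work for every $G$.

Fix a projective variety $\mathcal V$.

### Step 1. A system of subspaces

After a Veronese embedding, $\mathcal V\subseteq\mathbb P(E)$ is defined by equations $b_j(x,x)=0$ with $b_j$ bilinear. Let $F\subseteq E\otimes E$ be the space of symmetric tensors killed by all $b_j$, and put $N=F\oplus E$. Let $\Gamma_0\subseteq\operatorname{End}_kN$ be generated by the two projections and the contractions $F\to E$ with elements of $E^*$.

A symmetric tensor whose contractions all lie in a line $kx$ is a multiple of $x\otimes x$. So the $\Gamma_0$-submodules meeting both $F$ and $E$ in a line are exactly
$$k(x\otimes x)\oplus kx,\qquad [x]\in\mathcal V.$$
They form an open and closed subvariety of $\operatorname{Gr}^{\Gamma_0}_2(N)$ isomorphic to $\mathcal V$.

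Let $\mathfrak A$ be the algebra of all linear endomorphisms of $N$ preserving every $\Gamma_0$-submodule. It has the same submodules in $N$ as $\Gamma_0$. By finite-dimensionality, there are finitely many subspaces $N_1=N,N_2,\dots,N_m$ such that
$$\mathfrak A=\{f\in\operatorname{End}_kN: f(N_i)\subseteq N_i\text{ for all }i\}.$$
It suffices to realise $\operatorname{Gr}^{\mathfrak A}_2(N)$ as an open and closed subvariety of some $\mathcal M_r(\Lambda)$.

### Step 2. A module for $C_p\times C_p$

Since $p$ is odd and the Sylow subgroups are not cyclic, $G$ contains a subgroup $R\cong C_p\times C_p$. Let $\mathfrak r$ be the radical of $kR$. Call a linear map $\varphi$ between $kR$-modules *twisted* if there is $\alpha\in\operatorname{Aut}R$ with $\varphi(ym)=\alpha(y)\varphi(m)$ for all $y\in R$ and all $m$.

The space $\operatorname{Hom}(R,(k,+))$ has dimension two over $k$. Its projective line is infinite, only $p+1$ of its points are non-injective, and $\operatorname{Aut}R$ is finite. So we can choose injective homomorphisms $\lambda_1,\dots,\lambda_m:R\to(k,+)$ whose lines lie in distinct $\operatorname{Aut}R$-orbits.

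Let $L_i=k[t]/(t^3)$, with $y\in R$ acting by
$$1+\lambda_i(y)t+\tfrac12\lambda_i(y)^2t^2.$$
Then $\mathfrak r^jL_i=t^jL_i$. Define
$$M=\Big(\bigoplus_iL_i\otimes N_i\Big)\Big/\ker\Big(\bigoplus_i t^2\otimes N_i\xrightarrow{\ \mathrm{sum}\ }N\Big),$$
and let $M_i$ be the image of $L_i\otimes N_i$. We have natural identifications
$$\mathfrak r^2M=N\subseteq M^R,\qquad \mathfrak r^2M_i=N_i,\qquad \bar M:=M/N=\bigoplus_i\bar L_i\otimes N_i,$$
where $\bar L_i=L_i/t^2L_i$.

**Lemma 4.1.**

*(i) Every element of $\mathfrak A$ extends to a $kR$-endomorphism of $M$.*

*(ii) Every twisted endomorphism of $M$ restricts on $N$ to an element of $\mathfrak A$.*

*(iii) Every twisted map $M\to\bar M$ kills $N$.*

*(iv) For each proper subgroup $Q<R$, the transfer $\operatorname{tr}_Q^R=\sum_{yQ\in R/Q}y$ vanishes on $M^Q$ and on $\bar M^Q$.*

*Proof.* (i) For $f\in\mathfrak A$, the map $\bigoplus_i\mathrm{id}\otimes f|_{N_i}$ descends to $M$.

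(ii) A twisted map satisfies $\varphi(\mathfrak r^jU)=\mathfrak r^j\varphi(U)$ for every submodule $U$. In particular, $\varphi$ induces a twisted endomorphism of $\bar M$.

A twisted map $\chi:\bar L_i\to\bar L_j$ satisfies $\lambda_i(y)\,\chi t=\lambda_j(\alpha y)\,t\chi$. If $\chi$ is bijective, then $\lambda_i$ and $\lambda_j\circ\alpha$ are proportional, so $i=j$. For $i\ne j$ its image is thus a proper submodule, and lies in $t\bar L_j$.

It follows that $\varphi(M_i)\subseteq M_i+\mathfrak rM$. Multiplying by $\mathfrak r^2$ and using $\mathfrak r^3M=0$ gives $\varphi(N_i)\subseteq N_i$.

(iii) This holds because $\mathfrak r^2\bar M=0$.

(iv) By transitivity of transfer, we may assume $|Q|=p$. The $\lambda_i$ are injective, so $\bar M^Q=\mathfrak r\bar M$, and hence $M^Q\subseteq\mathfrak rM$. For $y\notin Q$, the transfer is multiplication by $(y-1)^{p-1}\in\mathfrak r^2$. This kills both spaces. ∎

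### Step 3. Induction

Let $Z$ be any finite group containing $R$. Put $Y=\operatorname{Ind}_R^ZM$ and $Y'=\operatorname{Ind}_R^Z\bar M$. By Shapiro's lemma and Lemma 4.1(iv) with $Q=1$,
$$\underline{\operatorname{Hom}}_{kZ}(k,Y)=M^R,\qquad\underline{\operatorname{Hom}}_{kZ}(k,Y')=\bar M^R.$$
Here $v$ corresponds to the invariant vector $\hat v=\sum_{gR}g\otimes v$. The inverse is the projection $\pi$ onto the summand of the identity coset.

**Lemma 4.2.** *The subspace of $\underline{\operatorname{Hom}}_{kZ}(k,Y)$ killed by all maps $Y\to Y'$ is $N$. The image of $\operatorname{End}_{kZ}Y$ in $\operatorname{End}_kN$ is $\mathfrak A$.*

*Proof.* Let $f$ be a $kZ$-map from $Y$ to $Y$ or to $Y'$. Put $\varphi_g(m)=\pi f(g\otimes m)$ and $Q_g=R\cap gRg^{-1}$. For $y\in Q_g$ we have
$$y\varphi_g(m)=\varphi_g(g^{-1}yg\,m).$$
So for $v\in M^R$ the vector $\varphi_g(v)$ is $Q_g$-invariant. Grouping the cosets into double cosets gives
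$$\pi f(\hat v)=\sum_{RgR}\operatorname{tr}_{Q_g}^R\varphi_g(v).$$

The terms with $Q_g\ne R$ vanish by (iv). In the remaining terms $g$ normalises $R$, so $\varphi_g$ is twisted. By (ii) and (iii), endomorphisms of $Y$ act on $N$ through $\mathfrak A$, and maps $Y\to Y'$ kill $N$.

Conversely, inducing the maps in (i) gives all of $\mathfrak A$. Inducing the projection $M\to\bar M$ gives a map whose kernel on $M^R$ is exactly $N$. ∎

We now regard these modules as $D$-modules using (1).

* If $A=k(G)$, choose $c\in R\setminus\{e\}$ and take $Z=Z_c\supseteq R$. Place $Y$ and $Y'$ at the class of $c$, where $X$ has component $k$.
* If $A=kG$, take $Z=G$. Here $X\cong k[-1]$ stably. Replace $Y,Y'$ by $Y[-1],Y'[-1]$, placed at $e$.

In both cases we obtain $D$-modules $Y,Y'$ with
$$\{w\in\underline{\operatorname{Hom}}_D(X,Y): fw=0\text{ for all }f:Y\to Y'\}=N, \tag{2}$$
and $\operatorname{End}_DY$ acts on this space with image $\mathfrak A$.

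### Step 4. Cutting out the variety

Put $W=Y\oplus Y'\oplus D$, $\Gamma=\operatorname{End}_DW$ and $H=\operatorname{Hom}_D(X,W)$. Each $\Gamma$-submodule $U\subseteq H$ splits as $U_Y\oplus U_{Y'}\oplus U_D$. The three dimensions are locally constant on the variety of submodules, since they are the ranks of idempotents on the tautological bundle.

Let $\Pi\subseteq H$ consist of the maps factoring through a projective. It is the submodule generated by $\operatorname{Hom}_D(X,D)$. Consider the submodules $U$ with
$$\dim U_D=\dim\operatorname{Hom}_D(X,D),\qquad\dim U_{Y'}=\dim\Pi_{Y'},\qquad\dim U_Y=\dim\Pi_Y+2. \tag{3}$$

The first condition says that $U\supseteq\Pi$. The other two then say that $U/\Pi$ is a two-dimensional submodule of $\underline{\operatorname{Hom}}_D(X,W)$ contained in $\underline{\operatorname{Hom}}_D(X,Y)$. By (2), these are exactly the two-dimensional $\mathfrak A$-submodules of $N$.

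Put $s=\dim\Pi+2$. Taking preimages in $H$ is a closed embedding of Grassmannians. So (3) defines an open and closed subvariety of $\operatorname{Gr}^\Gamma_s(H)$ isomorphic to $\operatorname{Gr}_2^{\mathfrak A}(N)$.

Finally take $\Lambda=W^{\oplus s}$. The submodules of $\operatorname{Hom}_D(X,\Lambda)=H^{\oplus s}$ over $\operatorname{End}_D\Lambda=\operatorname{Mat}_s(\Gamma)$ are the $U^{\oplus s}$. If $\dim U=s$, then $U^{\oplus s}$ is cyclic, generated by any tuple that is a basis of $U$. The closed embedding $U\mapsto U^{\oplus s}$ therefore gives
$$\operatorname{Gr}^\Gamma_s(H)\cong\mathcal M_{s^2}(\Lambda).$$
This realises $\mathcal V$ as required.

For a calculus $(\Lambda,\omega)$ in this family, the first condition in (3) shows that every map $X\to D$ factors through $\omega$. Since $X$ embeds in a free $D$-module, $\omega$ is injective. So the standard part is the universal calculus. ∎

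## 5. Proof of Theorems 3 and 2(a)

The double $D$ is free over two Hopf subalgebras: $A$, and a subalgebra $B$ of dimension $\dim A$ whose modules are the right $A$-comodules. Both restriction functors are monoidal and preserve projectives.

### Theorem 3(a)

If $A$ is semisimple and cosemisimple, then $D$ is semisimple [Ra]. So $\omega(X)$ is always a summand, and minimal calculi are standard.

Conversely, the injective hull of $X$ is a minimal calculus. If it is standard, then $X$ is injective and projective over $D$, hence over $A$ and over $B$. The sequence $0\to X\to A\to k\to0$ of $A$-modules then splits, so $A$ is semisimple.

The comodule $X^{**}$ is $X$ with its coaction followed by $\mathrm{id}\otimes S^2$. Since $S^2$ is a Hopf automorphism, it defines a comodule map $X^{**}\to X$. The composite of comodule maps
$$k\xrightarrow{\mathrm{coev}}X^*\otimes X^{**}\xrightarrow{\mathrm{id}\otimes S^2}X^*\otimes X\xrightarrow{\mathrm{ev}}k$$
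is the scalar $\operatorname{tr}(S^2|_X)$, and it factors through a projective comodule.

If $A$ were not cosemisimple, $k$ would not be a projective comodule, so this scalar would be zero. Since $A=X\oplus k1$, we would get $\operatorname{tr}S^2=1$. But $\operatorname{tr}S^2\ne0$ implies that $A$ is semisimple and cosemisimple, over any field [LR]. This is a contradiction. ∎

### Theorem 3(b)

We use Auslander's argument for the first Brauer–Thrall conjecture; see [ARS, Chapter VI].

**Lemma 5.1.** *Let $f:Y_0\to Y$ be a nonzero map of indecomposable $D$-modules. Suppose all indecomposables receiving a nonzero map from $Y_0$ have length at most $b$. Then there is a path of irreducible maps between indecomposables*
$$Y_0\to Y_1\to\dots\to Y_n\cong Y,\qquad n<2^b.$$
*The same holds with "stably nonzero" in place of "nonzero", and then no $Y_i$ is projective.*

*Proof.* Start with $f_0=f$. Suppose we have a path with composite $g:Y_0\to Y_i$, and a map $f_i:Y_i\to Y$ with $f_ig$ (stably) nonzero. If $f_i$ is not an isomorphism, it factors through the minimal left almost split map out of $Y_i$. Some indecomposable summand $Y_{i+1}$ of the target contributes a (stably) nonzero composite, which extends the path. Harada–Sai bounds the number of steps. ∎

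Suppose first that the blocks in question have finite representation type. Let an indecomposable $Y$ occur $m$ times in a minimal calculus. The $m$ components of $\omega$ in $\operatorname{Hom}_D(X,Y)$ are linearly independent, since otherwise a change of basis in $\mathrm{GL}_m(k)$ would make one of them zero. Thus $m\le\dim\operatorname{Hom}_D(X,Y)$. Only finitely many $Y$ can occur, so minimal calculi have bounded dimension.

Conversely, suppose minimal calculi have bounded dimension. A nonzero map from $X$ to an indecomposable is a minimal calculus, so Lemma 5.1 applies to each indecomposable summand of $X$. Each indecomposable has irreducible maps to only finitely many others. Hence $X$ maps nontrivially to only finitely many indecomposables.

Let $\mathcal T$ be the class of modules having stably nonzero maps to only finitely many indecomposables. It is closed under summands and extensions. It is also closed under the stable autoequivalences $[\pm1]$ and $\tau^{-1}$, where $\tau$ is the Auslander–Reiten translate. So if $\mathcal T$ contains the first term of an almost split sequence, it contains the middle term. The stable form of Lemma 5.1 now gives, for indecomposables $Y_0$ and $Y$,
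$$Y_0\in\mathcal T,\quad\underline{\operatorname{Hom}}(Y_0,Y)\ne0\quad\Longrightarrow\quad Y\in\mathcal T. \tag{4}$$

Fix a block in which $X$ has a nonzero component. It contains a simple quotient of $X$, and this quotient lies in $\mathcal T$. For simple modules $T,T'$ we have
$$\operatorname{Ext}^1(T,T')\cong\underline{\operatorname{Hom}}(T[-1],T'),\qquad\operatorname{Ext}^1(T',T)\cong\underline{\operatorname{Hom}}(\tau^{-1}T,T')^*.$$
The Ext-quiver of a block is connected, so (4) puts every simple module of the block in $\mathcal T$.

Every non-injective indecomposable $Y$ in the block has $\operatorname{Ext}^1(T,Y)\ne0$ for some such simple $T$. Since $T[-1]\in\mathcal T$, there are only finitely many such $Y$. So the block has finite representation type. ∎

### Theorem 2(a)

If the Sylow $p$-subgroups are cyclic, then $D$ has finite representation type by (1) and [H].

Suppose they are not cyclic. For $A=k(G)$, take $c\ne e$ central in a Sylow subgroup. For $A=kG$, take $c=e$. In either case $Z_c$ has non-cyclic Sylow $p$-subgroups, and $X$ has a nonzero component in the principal block of $kZ_c$. A block of a group algebra has finite representation type exactly when its defect groups are cyclic [E], and the defect groups of the principal block are the Sylow subgroups. Theorem 3(b) gives the result in both cases. ∎

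### Theorem 3(c)

Assume that neither $A$ nor $B$ is semisimple. We construct a chain as in Lemma 2.2.

**The module $I$.** Let $I$ be $A$ with the regular action and the adjoint coaction. There is an exact sequence of $D$-modules
$$0\to X\to I\xrightarrow{\epsilon}k\to0. \tag{5}$$
Over $A$ the middle term is free. Over $B$ the sequence splits, since $1$ is coinvariant.

The element $1$ is $B$-invariant and generates $I$. Comparing dimensions gives $I\cong\operatorname{Ind}_B^Dk$. By the tensor identity, $I\otimes V\cong\operatorname{Ind}_B^D(V|_B)$ is projective whenever $V|_B$ is. Consequently, if $M|_B$ is projective, then for every $D$-module $Y$,
$$\underline{\operatorname{Hom}}_D(M,Y\otimes I)\cong\underline{\operatorname{Hom}}_D(k,Y\otimes I\otimes M^*)=0. \tag{6}$$

**The chain.** Embed $X$ in an injective module $P$, and put $C=P/X=X[1]$. Extending the embedding to $I$ gives a map $u:k\to C$. Up to sign, this is the connecting map of (5). Thus:

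* $u$ is a stable isomorphism over $A$;
* $u$ is stably zero over $B$;
* the cone of $u$ is $I[1]$.

Put $u_n=u^{\otimes n}:k\to C^{\otimes n}$, and define calculi
$$\Omega_n=\big(X\otimes C^{\otimes n},\ \omega_n=\mathrm{id}_X\otimes u_n\big).$$
The maps $\mathrm{id}\otimes u$ are morphisms $\Omega_n\to\Omega_{n+1}$. By Lemma 2.2, it suffices to show that there are no morphisms in the opposite direction.

**No reverse morphism.** Suppose $\varphi\,\omega_{n+1}=\omega_n$, and put $m=n+1$. The sequences
$$0\to X\otimes Y\to P\otimes Y\to C\otimes Y\to0$$
are natural in $Y$ and have projective middle terms. They identify $\omega_j[1]$ with $\mathrm{id}_C\otimes u_j$. Shifting our equation and precomposing with $u$ gives, stably,
$$\varphi[1]\circ u_{m+1}=u_m.$$
Hence the endomorphism
$$\psi=\varphi[1]\circ(\mathrm{id}_{C^{\otimes m}}\otimes u)$$
of $C^{\otimes m}$ satisfies $\psi u_m=u_m$ stably. It is also stably zero over $B$, because $u$ is.

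Represent $\psi$ by a module map. By Fitting's lemma, $C^{\otimes m}=M\oplus M'$ with $\psi$ invertible on $M$ and nilpotent on $M'$. The automorphism $\psi|_M$ is stably zero over $B$, so $M|_B$ is projective. Since $u_m=\psi^au_m$ stably for all $a$, we have $u_m=(u',0)$ stably, for some $u':k\to M$.

Complete $u'$ to a triangle
$$k\xrightarrow{u'}M\to K\to k[1].$$
Then $K$ is a summand of the cone of $u_m$. By the octahedral axiom, that cone is an iterated extension of the objects $(C^{\otimes j}[1])\otimes I$ for $0\le j<m$. So (6) gives $\underline{\operatorname{Hom}}_D(M,K)=0$. The second map of the triangle therefore vanishes, and $u'$ is a stable split epimorphism.

Over $A$, the map $u_m$ is a stable isomorphism, and $k$ is not projective because $A$ is not semisimple. Hence $u'$ is stably nonzero, and so is $M$. The stable endomorphism ring of $k$ is the field $k$, so the split epimorphism $u'$ is a stable isomorphism.

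But $M|_B$ is projective. So $k$ is projective over $B$, and $B$ is semisimple. This contradicts our assumption. ∎

## References

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge University Press, 1995.

[BM] A. Borowiec, P. Mieszkalski, *Bicovariant codifferential calculi*, arXiv:2602.12493.

[E] K. Erdmann, *Blocks of Tame Representation Type and Related Algebras*, Lecture Notes in Math. 1428, Springer, 1990.

[EGST] K. Erdmann, E. Green, N. Snashall, R. Taillefer, *Representation theory of the Drinfel'd doubles of a family of Hopf algebras*, arXiv:math/0410017.

[H] D. G. Higman, *Indecomposable representations at characteristic p*, Duke Math. J. 21 (1954), 377–381.

[LR] R. Larson, D. Radford, *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*, J. Algebra 117 (1988), 267–289.

[M] S. Majid, *Classification of bicovariant differential calculi*, arXiv:q-alg/9608016.

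[MT1] S. Majid, W.-Q. Tao, *Duality for generalised differentials on quantum groups and Hopf quivers*, arXiv:1207.7001.

[MT2] S. Majid, W.-Q. Tao, *Generalised noncommutative geometry on finite groups and Hopf quivers*, J. Noncommut. Geom. 13 (2019), 1055–1116. Numbering follows arXiv:1612.09258.

[Ra] D. Radford, *Minimal quasitriangular Hopf algebras*, J. Algebra 157 (1993), 285–315.

[RD] *Representations of the Drinfeld doubles of pointed rank one Hopf algebras*, arXiv:2510.18216.

[Re] M. Reineke, *Every projective variety is a quiver Grassmannian*, arXiv:1204.5730.

[Ri1] C. M. Ringel, *The Auslander bijections: How morphisms are determined by modules*, arXiv:1301.1251.

[Ri2] C. M. Ringel, *Quiver Grassmannians and Auslander varieties for wild algebras*, arXiv:1305.4003.

[W] S. L. Woronowicz, *Differential calculus on compact matrix pseudogroups (quantum groups)*, Comm. Math. Phys. 122 (1989), 125–170.
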